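# The Boltzmann–Grad limit of angiogenesis: from tip–vessel contacts to a kinetic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the standard stochastic model of angiogenesis, vessel tips follow Langevin dynamics, branch, respond to a chemical that the vessels consume, and stop when they touch an existing vessel. Known large-population limits replace this contact rule by a smooth death rate of fixed range. We prove the limit for the contact rule itself. In three dimensions, with $N$ initial tips and contact radius $\varepsilon\sim\kappa/N$, the system converges on every finite time interval to a local kinetic equation with memory. The fusion rate has the explicit kernel $2\kappa|v\times w|$. If the chemical is consumed at the scale of the vessel radius, each tip's own trail survives in the limit as an explicit self-propulsion force. If $N\varepsilon\to\infty$, or in the plane for any contact radius, the network has length $o(N)$.

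## 1. Introduction

A growing capillary network is the union of the trajectories of its tips. Its characteristic interaction is *anastomosis*: a tip that meets a vessel fuses with it and stops. The same rule underlies models of fungal mycelia and branched organs [4, 8]. We ask which macroscopic equation this rule produces.

**Previous results.** Bonilla, Capasso, Alvaro and Carretero [2] proposed a kinetic equation for the tip density $p_t(x,v)$ with loss term
$$-\Gamma\,p_t(x,v)\int_0^t\!\!\int p_s(x,w)\,dw\,ds. \tag{1.1}$$
Its well-posedness was studied in [5], and $\Gamma$ was fitted to simulations in [17].

Capasso and Flandoli [3] proved the first rigorous limit theorem. They replaced contact by a death rate equal to a saturating function of the network convolved with a fixed smooth kernel. They also smoothed the consumption of the chemical at a fixed scale. The later limit theorems of Catellier, D'Angelo and Ricci [4] and of Kuwata [12] also use mean-field death rates. Bansaye, Raoul and Tomašević [1] treat true contacts in a different problem, the long-time behaviour of a planar network of straight branches that always branch at a right angle to the same side.

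Kinetic limits with contact interactions are known for hard spheres [13, 6], stochastic hard spheres [15], and annihilating or coagulating Brownian particles [16, 7]. In those systems a particle meets the present positions of the others. Here it meets their entire past, in a branching system with a singular self-generated field. To our knowledge, no kinetic limit has been proved for this interaction.

**What is new.**

1. We derive the kinetic equation from the contact rule, for all times and without smallness assumptions. No mollifier or fitted coefficient remains, and the loss term is not of the form (1.1).
2. We obtain the limiting joint distribution of the times, places and angles of the fusions.
3. We identify an additional force that appears when consumption takes place at the scale of the vessels.
4. We show that the limit at scale $N$ is trivial for thicker vessels, and always trivial in the plane.

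**Method and credit.** The contact rule is sensitive to displacements of size $1/N$, so we do not couple trajectories. We dominate the joint law of a few ancestral lines by that of independent ones. This shows that almost all contacts are isolated and transversal. We then count such contacts by a double integral, which we average by conditioning a short time into the past.

The branching bound in Lemma 3.1 develops an idea of [3]. Girsanov transforms acting on a few particles were used for singular interactions in [10]. The factor $|v\times w|$ is Onsager's excluded volume [14], and it appears in non-rigorous mean-field theories of microtubules [9]. Forces due to a particle's own trail have been studied in physics [11].

## 2. The model and the results

Write $z=(x,v)\in\mathbb R^3\times\mathbb R^3$ and $\langle v\rangle=1+|v|$. Fix $\gamma\ge0$, $\sigma,\nu>0$, and the following data:

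- bounded Lipschitz functions $F:\mathbb R\times\mathbb R^3\to\mathbb R^3$ and $\alpha,\beta:\mathbb R\to[0,\infty)$;
- bounded, compactly supported probability densities $p_0(x,v)$ and $G(v)$;
- nonnegative functions $C_0\in C_b^2(\mathbb R^3)$ and $Q\in C_b^1(\mathbb R^3)$;
- a smooth radial probability density $K$ supported in the unit ball, with $K_\delta=\delta^{-3}K(\cdot/\delta)$.

Three positive lengths $\varepsilon,\delta,\ell$ depend on $N$.

There are $N$ initial tips, i.i.d. with density $p_0$. Tip $i$ is born at time $T_i$ and stops at time $\Theta_i$. Its state is $Z_i=(X_i,V_i)$, and $1_i(t)$ is the indicator that it is active, that is, born and not yet stopped. Set
$$\mu^N_t=\frac1N\sum_i1_i(t)\,\delta_{Z_i(t)},\qquad L^N_t=\frac1N\sum_i\int_0^t1_i(s)\,|V_i(s)|\,\delta_{X_i(s)}\,ds .$$

**Motion and chemical.** With independent Brownian motions $W_i$,
$$dX_i=V_i\,dt,\qquad dV_i=\big[-\gamma V_i+F(C^N,\nabla C^N)(t,X_i)\big]dt+\sigma\,dW_i, \tag{2.1}$$
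$$\partial_tC^N=\nu\Delta C^N+Q-(K_\delta*L^N_t)\,C^N,\qquad C^N(0)=C_0 .$$

**Branching.** Each active tip emits new tips at rate $\alpha(C^N)$. The network emits new tips at rate $\beta(C^N)$ per unit length. A new tip starts at the point of emission, with an independent velocity of density $G$.

An initial tip and its descendants form a *family*. We write $i\sim j$ if $i$ and $j$ belong to the same family. The *points* $(i,s)$ of a family, located at $X_i(s)$, form a tree in which each child is attached at its point of emission. Let $d$ be arclength distance in this tree, with $d=\infty$ between different families.

**Anastomosis.** Tip $i$ stops at the first time $t$ at which there is a point $(j,s)$, with $T_j\le s\le t\wedge\Theta_j$, such that
$$|X_i(t)-X_j(s)|\le\varepsilon\qquad\text{and}\qquad d\big((i,t),(j,s)\big)\ge\ell .$$
The second condition prevents a tip from fusing with the piece of vessel from which it is emerging. For each stopped tip choose one such point $(j,s)$ measurably, and define the *junction measure*
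$$J^N=\frac1N\sum_{i:\,\Theta_i\le T}\delta_{(\Theta_i,\;s,\;X_i(\Theta_i),\;V_i(\Theta_i),\;V_j(s))}.$$

Motion and branching are those of [3]. The differences are the contact rule and the vanishing consumption range $\delta$.

The limit system is
$$\begin{aligned}
&\partial_tp+v\cdot\nabla_xp+\operatorname{div}_v\Big(\Big[F\Big(C,\nabla C+\chi C\frac v{|v|}\Big)-\gamma v\Big]p\Big)-\frac{\sigma^2}2\Delta_vp\\
&\qquad=G(v)\Big(\alpha(C)\int p\,dw+\beta(C)L\Big)-2\kappa\,p\int_0^t\!\!\int|v\times w|\,p_s(x,w)\,dw\,ds,\\
&\partial_tC=\nu\Delta C+Q-LC,\qquad L_t(x)=\int_0^t\!\!\int|w|\,p_s(x,w)\,dw\,ds,
\end{aligned}\tag{2.2}$$
with initial data $(p_0,C_0)$. In a *solution* on $[0,T]$, $p$ is a weakly continuous distributional solution with $0\le p\le c\,e^{-|x|-|v|}$ for some $c$, and $C$ is the bounded mild solution. Define
$$J[p]=2\kappa\,\mathbf 1_{0<s<t<T}\,|v\times w|\,p_t(x,v)\,p_s(x,w)\,dt\,ds\,dx\,dv\,dw .$$

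**Theorem 1.** *Suppose that*
$$N\varepsilon\to\kappa\in[0,\infty),\qquad \ell/\varepsilon\to\infty,\qquad\delta\to0,\qquad(N\delta)^{-1}\to\theta\in[0,\infty),$$
*and let*
$$\chi=\frac{\theta}{4\pi\nu}\int\frac{K(y)}{|y|}\,dy .$$
*For every $T>0$, system (2.2) has a unique solution $(p,C)$. In probability,*
$$\sup_{t\le T}|\mu^N_t(\phi)-p_t(\phi)|\to0,\qquad\sup_{[0,T]\times\mathbb R^3}|C^N-C|\to0,\qquad J^N(\varphi)\to J[p](\varphi),$$
*for every continuous $\phi$ of at most linear growth and every bounded continuous $\varphi$.*

In particular, the number of fusions divided by $N$ converges to
$$\kappa\iiint|v\times w|\,n(x,v)\,n(x,w)\,dx\,dv\,dw,\qquad n=\int_0^Tp_t\,dt .$$
If $\kappa>0$ and each vessel consumes within its own radius, so that $\delta=\varepsilon$, then $\theta=1/\kappa$ and $\chi>0$. The gradient felt by a tip is then not $\nabla C$, even though $C^N\to C$ uniformly.

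The *planar model* is defined in the same way in $\mathbb R^2$. There we also allow $\varepsilon=0$.

**Theorem 2.** *Let $\delta,\ell>0$ depend arbitrarily on $N$. Consider either the three-dimensional model with $N\varepsilon\to\infty$, or the planar model with any $\varepsilon=\varepsilon_N\ge0$. For every $T$, the total length of the network at time $T$, divided by $N$, tends to zero in probability.*

The planar statement is consistent with the numerical observation in [17] that anastomosis leaves too few tips for a law of large numbers.

**Conventions.** Fix $T$ and let $T'=T+1$. Constants $c$ may depend on $T$ and the data, but not on $N$. Sections 3, 4 and 5.1–5.3 use only the boundedness of the forces, the upper bound on the branching rates, and the adaptedness of the stopping rule. This will be needed for Theorem 2.

## 3. Comparison with independent families

### 3.1 Construction and candidates

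Labels are pairs $i=(a,u)$, where $a\le N$ is the family and $u$ is a finite word in $\mathbb N$. The generation $|i|$ is the length of $u$. Each label carries a Brownian motion $W_i$ and a Poisson process of triples $(t,s,y)$ with intensity
$$dt\,\big(\delta_t(ds)+ds\big)\,dy\qquad\text{on }\{0\le s\le t\le T',\ y>0\}.$$
List these triples by increasing $y$. The $n$-th gives the $n$-th child $k$ of $i$ a birth time $T_k$, an attachment time $S_k$ and a level $y_k$. The child also receives an initial velocity of density $G$. All these data are independent. Roots have birth time $0$. We discard children with $S_k\le T_i$, together with their descendants.

The child $k$ is actually born if $i$ is active just before $S_k$ and
$$y_k\le\begin{cases}\alpha\big(C^N(T_k,X_i(S_k))\big)&\text{if }S_k=T_k,\\[2pt] \beta\big(C^N(T_k,X_i(S_k))\big)\,|V_i(S_k)|&\text{if }S_k<T_k.\end{cases}$$
This thinning produces the prescribed rates.

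Give every undiscarded label a path on all of $[T_i,T']$ by solving (2.1) from its attachment point, whether or not it is born or stopped. The extra paths do not affect the system. Set $1_i\equiv0$ for labels that are never born.

Let $B$ bound $\alpha$, $\beta$ and $|F|$. The *candidates* are the roots and, recursively, the undiscarded children $k$ of candidates $i$ with $y_k\le B\langle V_i(S_k)\rangle$. Every actual tip is a candidate. Let $\mathcal I_a$ be the set of candidates of family $a$. From now on, sums over labels run over candidates, "points" are points of the full candidate paths, and unspecified time integrals along path $i$ run over $[T_i,T']$.

Let $\mathcal G_0$ be generated by all the data except the Brownian motions, and put $\mathcal G_t=\mathcal G_0\vee\sigma(W_i(s):s\le t,\text{ all }i)$. The system is adapted to $(\mathcal G_t)$.

Since $F$ and the initial velocities are bounded,
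$$\langle V_i(t)\rangle\le\Lambda_i,\qquad|V_i(t)-V_i(s)|\le\Lambda_i|t-s|^{1/3},\qquad\Lambda_i:=c\big(1+\|W_i\|_{C^{1/3}[0,T']}\big). \tag{3.1}$$
A *family weight* is a variable of the form $Y_a=\sum_{i\in\mathcal I_a}A^{1+|i|}\Lambda_i^m$, with fixed $A,m\ge1$. The values of $A$ and $m$ may change from line to line.

**Lemma 3.1.** *All moments of a family weight are bounded uniformly in $N$ and $a$.*

*Proof.* By (3.1), $\mathcal I_a$ is dominated by a branching process, defined from the noise alone, in which individual $i$ reproduces at rate $c\Lambda_i$. Let $Y^{(g)}(t)$ be the weight of its first $g$ generations up to time $t$. Then
$$Y^{(g+1)}(t)=A\Lambda^m+A\sum_rY^{(g)}_r(t-r),$$
where $r$ runs over a Poisson process of rate $c\Lambda$ on $[0,t]$ and the $Y_r^{(g)}$ are independent copies. The variable $\Lambda$ has all moments. The moment formula for compound Poisson sums and Hölder's inequality give
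$$\mathbb E\,Y^{(g+1)}(t)^n\le c+c\int_0^t\mathbb E\,Y^{(g)}(r)^n\,dr .$$
By induction, $\mathbb E\,Y^{(g)}(t)^n\le ce^{ct}$ for all $g$. ∎

Thus only finitely many births and stops can occur. Between them, after subtracting $\sigma W_i$ from $V_i$, the system is an integral equation with locally Lipschitz coefficients and a priori bounds, because $K_\delta$ is smooth. Picard iteration therefore defines it uniquely.

### 3.2 Gaussian domination

Let $P_t$ be the semigroup of (2.1) with $F=0$, and let $\hat P_t$ be the same semigroup with $2\sigma$ in place of $\sigma$. We use the same symbols for finitely many independent particles. The two kernels are Gaussian with the same mean. For $t\le T'$ their covariances are comparable to $\operatorname{diag}(t^3I,tI)$. Differentiating the kernel gives
$$|P_tf|\le c\,\hat P_t|f|,\qquad|\nabla_vP_tf|\le c\,t^{-1/2}\hat P_t|f|. \tag{3.2}$$

**Lemma 3.2.** *Let $Z$ consist of $n$ solutions of (2.1) on $[s,t]$, with the forces replaced by arbitrary bounded progressively measurable processes. For bounded measurable $f$,*
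$$\mathbb E\big[|f|(Z_t)\mid\mathcal G_s\big]\le c\,\hat P_{t-s}|f|(Z_s),$$
$$\big|\mathbb E[f(Z_t)\mid\mathcal G_s]-P_{t-s}f(Z_s)\big|\le c\sqrt{t-s}\;\hat P_{t-s}|f|(Z_s).$$
*The constant depends on $n$ and on the bound on the forces.*

*Proof.* These are inequalities between measures, so we may take $f$ smooth. Itô's formula and (3.2) give
$$\big|\mathbb E[f(Z_t)\mid\mathcal G_s]-P_{t-s}f(Z_s)\big|\le c\int_s^t(t-r)^{-1/2}\,\mathbb E\big[\hat P_{t-r}|f|(Z_r)\mid\mathcal G_s\big]\,dr. \tag{3.3}$$
For $f\ge0$ put $g(u)=\mathbb E[\hat P_{t-u}f(Z_u)\mid\mathcal G_s]$. Applying (3.3) on $[s,u]$ to $\hat P_{t-u}f$ yields
$$g(u)\le c\,g(s)+c\int_s^u(u-r)^{-1/2}g(r)\,dr .$$
The singular Gronwall lemma gives $g(t)\le c\,g(s)$, which is the first claim. Inserting it in (3.3) gives the second. ∎

We use two *free models*, in which $F=0$ and the initial states are uniform on a cube containing the support of $p_0$. The noise is $\sigma$ under $\mathbb E^0$ and $2\sigma$ under $\hat{\mathbb E}$. In both, the candidate families are independent and Lemma 3.1 holds.

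**Lemma 3.3.** *Fix labels $i_1,\dots,i_n$, not necessarily distinct, and times $t_1,\dots,t_n$. Let*
$$\Phi=f\big(Z_{i_1}(t_1),\dots,Z_{i_n}(t_n)\big)\prod_l\mathbf 1\{i_l\text{ is a candidate},\ T_{i_l}\le t_l\},$$
*where $f\ge0$ may also depend on the $\mathcal G_0$-data of the families involved.*

*(a) There is $A=A(n)$ such that $\mathbb E\Phi\le A^{\sum_l(1+|i_l|)}\,\hat{\mathbb E}\Phi$.*

*(b) Let $\mathcal J$ be a finite set of labels, closed under taking ancestors and containing the $i_l$. Let $\Psi$ be an event determined by the paths in $\mathcal J$ and the $\mathcal G_0$-data of their families. Then*
$$\mathbb E[\Phi\mathbf 1_\Psi]\le c_{n,|\mathcal J|}\,(\hat{\mathbb E}\Phi)^{1/2}\,\big(\mathbb E^0[\Phi\mathbf 1_\Psi]\big)^{1/2}.$$

*Proof.* Changing the initial law costs a constant for each family involved, so we ignore this change.

(a) Condition on $\mathcal G_0$. The ancestral line of $(i_l,t_l)$ consists of $1+|i_l|$ pieces of path, on time intervals with disjoint interiors. The variable $\Phi$, including the candidate indicators, depends only on the states at the endpoints of these pieces. The endpoints of all $n$ lines cut time into at most $2\sum_l(1+|i_l|)$ intervals. On each interval at most $n$ relevant particles move, and their starting states are determined by states at earlier endpoints. Apply the first bound of Lemma 3.2 to each interval, starting from the last.

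(b) Let $\mathbb Q$ be the Girsanov transform that removes the forces on the labels in $\mathcal J$. Under $\mathbb Q$ these paths are free. The density $d\mathbb P/d\mathbb Q$ is a stochastic exponential $\mathcal E(M)$ with $\langle M\rangle\le c|\mathcal J|$, so $\mathcal E(M)^2\le e^{c|\mathcal J|}\mathcal E(2M)$. By Cauchy–Schwarz,
$$\mathbb E[\Phi\mathbf 1_\Psi]^2\le e^{c|\mathcal J|}\;\mathbb E_{\mathbb Q}[\mathcal E(2M)\Phi]\;\mathbb E_{\mathbb Q}[\Phi\mathbf 1_\Psi].$$
Under $\mathcal E(2M)\mathbb Q$ the forces on $\mathcal J$ are doubled. They remain bounded, so (a) applies to the first expectation on the right. ∎

A *kernel* is a function $q(z,z')=q(x-y,v,w)\ge0$, where $z'=(y,w)$. We say that it has *mass at most $m$* if $\int q(x,v,w)\,dx\le m\langle v\rangle\langle w\rangle$.

**Translation rule.** In a free model, the root position of family $b$ has bounded density and is independent of all other data. Changing it translates the family, and changes no velocity, candidate set or weight. Hence, for $j\in\mathcal I_b$ and $i\not\sim j$, integration over this position replaces $q(Z_i(t),Z_j(s))$ by at most $cm\Lambda_i\Lambda_j$.

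Together with Lemmas 3.3(a) and 3.1, this gives, in the interacting system,
$$\frac1{N^2}\,\mathbb E\sum_{i\not\sim j}\iint q(Z_i(t),Z_j(s))\,ds\,dt\le cm. \tag{3.4}$$

### 3.3 Regular families

Choose finite sets of words $\mathcal U_R$, closed under taking ancestors and increasing to the set of all words as $R\to\infty$. Family $a$ is *$R$-regular* if the following hold:

- $\mathcal I_a\subset\{a\}\times\mathcal U_R$;
- every candidate satisfies $R^{-1}\le|V_i|\le R$ and $|V_i(t)-V_i(s)|\le R|t-s|^{1/3}$;
- any two points of its candidate tree satisfy $d((i,t),(j,s))\le R\,|X_i(t)-X_j(s)|$.

Regularity is invariant under translation. If $\ell>R\varepsilon$, no tip of an $R$-regular family fuses with its own family.

**Lemma 3.4.** *In a free model, each family is almost surely $R$-regular for all large $R$. In the interacting system,*
$$\lim_{R\to\infty}\sup_{N,a}\mathbb P(\text{family }a\text{ is not }R\text{-regular})=0 .$$

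*Proof.* Work first in a free model and condition on $\mathcal G_0$. Since $\mathcal I_a$ is finite, it suffices to treat each fixed finite ancestor-closed set of undiscarded labels. Each velocity is a three-dimensional Ornstein–Uhlenbeck process started away from zero, so it is $\frac13$-Hölder and never vanishes. The attachment points are almost surely distinct. At each of them the velocities of parent and child are not parallel. Thus the last inequality in the definition holds in a tree-neighbourhood of every point, for some $R$. By compactness, it remains to exclude double points.

Take two disjoint compact arcs of the tree, lying on paths $i$ and $j$. The difference $X_i(t)-X_j(s)$ is a sum of independent Gaussian increments along the tree path between the two points. An increment of duration $u$ has covariance at least $cu^3I$. So the difference has a density bounded uniformly on the two arcs, and
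$$\mathbb E\iint\mathbf 1\{|X_i(t)-X_j(s)|\le r\}\,ds\,dt=O(r^3).$$
If the arcs met in space, Lipschitz continuity would make the double integral at least $c(\omega)r^2$ for small $r$. By Fatou's lemma this has probability zero. Countably many pairs of arcs suffice.

In the interacting system, Lemma 3.3(a) bounds the probability of a candidate outside $\mathcal U_{R'}$ by $\hat{\mathbb E}\,Y_a^{>R'}$, where
$$Y_a^{>R'}=\sum_{k\in\mathcal I_a\setminus(\{a\}\times\mathcal U_{R'})}A^{1+|k|}.$$
This expectation tends to zero as $R'\to\infty$. For fixed $R'$, apply Lemma 3.3(b), with $\Phi=1$, to the event that all candidates lie in $\mathcal U_{R'}$ but the family is not $R$-regular. Then let $R\to\infty$. ∎

## 4. Subsequential limits

Put $\Xi_N=N^{-1}\sum_i\sup_t(1+|Z_i(t)|)^2$. By Lemma 3.1, $\mathbb E\,\Xi_N\le c$. Let $D^N$ be the $(t,x,v)$-marginal of $J^N$. Let $\mathcal L$ be the generator of $P_t$, and write $\bar\phi(x)=\int\phi(x,v)G(v)\,dv$.

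For a Schwartz function $\phi$, possibly depending smoothly on time, Itô's formula in the natural filtration of the system gives
$$\begin{aligned}
\mu^N_t(\phi)=\;&\mu^N_{0-}(\phi)+\int_0^t\mu^N_r\big((\partial_r+\mathcal L)\phi+F(C^N,\nabla C^N)\cdot\nabla_v\phi+\alpha(C^N)\bar\phi\big)\,dr\\
&+\int_0^tL^N_r\big(\beta(C^N)\bar\phi\big)\,dr-D^N(\phi\mathbf 1_{[0,t]})+M^N_t(\phi).
\end{aligned}\tag{4.1}$$
Here $\mu^N_{0-}$ is the empirical measure of the initial states. The martingale $M^N$ collects the Brownian terms and the compensated births. By Lemma 3.1, $\mathbb E\sup_t|M_t^N(\phi)|^2\le c_\phi/N$. The time integrals are Lipschitz in $t$ with constant $c_\phi\Xi_N$.

Take $\phi$ in a countable dense subset of $C_c^\infty$. The initial terms, time integrals and martingales in (4.1) are jointly tight, together with $\Xi_N$ and $D^N$. By Skorokhod's theorem we may assume that they converge almost surely along a subsequence. Conditional laws let us carry the whole $N$-th system to the new probability space. Any other tight sequence of real variables may be included. We work along this subsequence from now on.

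Let $D=\lim D^N$, and call $t$ a *continuity time* if $D(\{t\}\times\mathbb R^6)=0$. All but countably many times are continuity times. At these times $\mu^N_t$ converges to a random measure $p_t$, which is weakly continuous on the set of continuity times. Since $\Xi_N$ is bounded, the convergence extends to continuous test functions of linear growth. Consequently $L^N_t\to L_t$ weakly for all $t$, with $L$ defined from $p$ as in (2.2).

**Lemma 4.1.** *Almost surely, $p_t\le c\,e^{-|x|-|v|}$ at all continuity times, with $c$ deterministic.*

*Proof.* In (4.1) take $\phi_r=P_{t-r}f$ with $0\le f\in C_c^\infty$. Drop the death term, use (3.2), and pass to the limit. Almost surely, for almost every $t$, we get $p_t\le c\hat P_t^*p_0+(\mathcal Kp)_t$ as measures, where
$$(\mathcal Kp)_t=c\int_0^t(t-r)^{-1/2}\hat P^*_{t-r}\Big[p_r+\big(p_r(dx,\mathbb R^3)+L_r(dx)\big)G(v)\,dv\Big]dr .$$
The operator $\mathcal K$ is linear and positive.

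Let $m_t=\exp(-|x|-(T+1-t)|v|)$. This function is nondecreasing along the flow $\dot x=v$, $\dot v=-\gamma v$, and its logarithm is Lipschitz in $z$. Hence $\hat P^*_{t-r}m_r\le c\,m_t$. Also $G(v)\int\langle w\rangle m_s(x,w)\,dw\le c\,m_r(x,v)$ for $s,r\le T$.

Consider the two norms $\int\langle v\rangle\,d|\mu_t|$ and $\|\mu_t/m_t\|_\infty$. For each of them,
$$\|(\mathcal K\mu)_t\|\le c\int_0^t(t-r)^{-1/2}\operatorname*{ess\,sup}_{s\le r}\|\mu_s\|\,dr,$$
so $\|\mathcal K^n\|\le c^n/\Gamma(1+n/2)$. The first norm shows that $\mathcal K^np\to0$. The second then gives $p\le c\sum_n\mathcal K^n\hat P^*p_0\le c\,m$. Weak continuity extends the bound to all continuity times. ∎

## 5. The collision term

In this section $N\varepsilon\to\kappa<\infty$.

### 5.1 Almost all contacts are clean

For $r\le1$, let
$$\bar q_r(z,z')=r^{-2}\langle v\rangle\langle w\rangle\,\mathbf 1\{|x-y|\le3r\}.$$
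This kernel has mass at most $cr$. For $t,s\le T$,
$$|X_i(t)-X_j(s)|\le r\quad\Longrightarrow\quad\int_t^{t+r}\!\!\int_s^{s+r}\bar q_r(Z_i(t'),Z_j(s'))\,ds'\,dt'\ge1. \tag{5.1}$$
Indeed, follow each path until the integral of $\langle V\rangle$ reaches $r$. This takes time at most $r$ and moves the point by at most $r$.

Fix $R\ge1$ and $\eta,h>0$. Two points are *close* if their positions differ by at most $(R+2)\varepsilon$. Let $\mathcal N_a$ be the finite set consisting of $T$ and the birth and attachment times of the labels in $\{a\}\times\mathcal U_R$.

A quadruple $(i,t,j,s)$, with $i\in\mathcal I_a$, $j\in\mathcal I_b$ and $a\ne b$, is *clean* if:

- **(C1)** both families are $R$-regular;
- **(C2)** the numbers $|V_i(t)\times V_j(s)|$, $|t-s|$, $\operatorname{dist}(t,\mathcal N_a)$ and $\operatorname{dist}(s,\mathcal N_b)$ all exceed $\eta$;
- **(C3)** among points with time at most $T$, no point of a third family is close to a point $(i,t')$ with $|t'-t|\le3h$, or to a point $(j,s')$ with $|s'-s|\le3h$.

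A nonnegative random variable is *negligible* if its expectation vanishes under
$$\limsup_{R\to\infty}\ \limsup_{\eta\to0}\ \limsup_{h\to0}\ \limsup_{N\to\infty}.$$

**Lemma 5.1.** *If $q$ has mass at most $c\varepsilon$, then the following is negligible:*
$$\frac1N\sum_{i\not\sim j}\iint q(Z_i(t),Z_j(s))\,\mathbf 1\{(i,t,j,s)\text{ is not clean}\}\,ds\,dt .$$

*Proof.* *Failure of (C1).* First suppose that family $a$ has a candidate $k$ outside $\mathcal U_{R'}$. Sum over $k$, apply Lemma 3.3(a) with three labels, and use the translation rule. The expected contribution is at most $cN\varepsilon\,\hat{\mathbb E}[Y_aY_bY_a^{>R'}]$. This is small for large $R'$, uniformly in $N$. The same argument applies to $b$.

Now let $\Psi$ be the event that both families lie in $\mathcal U_{R'}$ but one is not $R$-regular. Apply Lemma 3.3(b), then Cauchy–Schwarz in the labels and times, then the translation rule in each factor. The expected contribution is at most $c_{R'}N\varepsilon\,(\mathbb E^0[Y_aY_b\mathbf 1_\Psi])^{1/2}$. By Lemma 3.4 this tends to zero as $R\to\infty$.

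*Failure of (C2).* Lemma 3.3(a) and the translation rule give the bound
$$cN\varepsilon\;\hat{\mathbb E}\sum_{i\in\mathcal I_1,\,j\in\mathcal I_2}A^{|i|+|j|}\Lambda_i\Lambda_j\iint\mathbf 1\{\text{(C2) fails}\}\,ds\,dt .$$
For fixed $R$, this tends to zero with $\eta$ by dominated convergence.

*Failure of (C3).* Put $r=(R+2)\varepsilon$. By (5.1), for large $N$ the indicator of failure along $i$ is at most
$$\sum_{k\not\sim i,\ k\not\sim j}\ \int_{|t'-t|\le4h}\int\bar q_r(Z_i(t'),Z_k(u))\,du\,dt' .$$
Apply Lemma 3.3(a) with four points. Integrate first over the root position of the family of $k$, then over that of $j$. The expected contribution is at most $c_R(N\varepsilon)^2h$. Failure along $j$ is treated in the same way. ∎

### 5.2 Geometry of a clean contact

If $v\times w\ne0$, define coordinates $\xi$ by
$$x-y=\varepsilon\Big(\xi_1v+\xi_2w+\xi_3\frac{v\times w}{|v\times w|}\Big).$$
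For $0<\rho<2$, let
$$q_\rho(z,z')=\varepsilon^{-2}\,\mathbf 1\big\{|\xi_1|\le\tfrac12,\ |\xi_2|\le\tfrac12,\ |\xi_3|\le\rho\big\},$$
with $q_\rho=0$ if $v\times w=0$. Then
$$\int q_\rho\,dx=2\rho\,\varepsilon\,|v\times w|. \tag{5.2}$$
Along two uniform straight motions, the double time integral of $q_\rho$ is the indicator that the two lines pass within $\rho\varepsilon$. For $R$-regular families, $q_\rho\ne0$ implies that the two points are close.

Write $\Delta(t,s)=X_i(t)-X_j(s)$. Suppose that both velocities and their $\frac13$-Hölder constants are bounded by $R$, and that $|V_i(t)\times V_j(s)|\ge\eta$. On the square of half-side $h_0=(\eta/4R^2)^3$ centred at $(t,s)$, wherever $\Delta$ is defined,
$$|\Delta(t',s')-\Delta(t'',s'')|\ge\frac\eta{2R}\max(|t'-t''|,|s'-s''|). \tag{5.3}$$
Indeed, the linearization at $(t,s)$ satisfies this with constant $\eta/R$, and each velocity differs from its central value by at most $\eta/4R$.

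In the next lemma and in Section 5.4, $O(\cdot)$ and $o(1)$ refer to $N\to\infty$ with the other parameters fixed. They are deterministic and uniform over clean quadruples.

**Lemma 5.2.** *Let $h$ be small in terms of $R$ and $\eta$, and let $N$ be large. Suppose that $(i,t,j,s)$ is clean, that $t,s\le T$, and that $(i,t)$ and $(j,s)$ are close. Let $\xi$ be the coordinates of $(Z_i(t),Z_j(s))$.*

*(a) Suppose that a point outside the family of $i$, with time at most $T$, is close to $(i,t')$, where $|t'-t|\le3h$. Then that point is $(j,s')$ for some $s'$, and $|t'-t|+|s'-s|=O(\varepsilon)$. The same holds with the roles of $(i,t)$ and $(j,s)$ exchanged.*

*(b) On the square $\square$ of half-side $h$ centred at $(t,s)$,*
$$\min_\square|\Delta|=(|\xi_3|+o(1))\,\varepsilon,\qquad\iint_\square q_\rho(Z_i(t'),Z_j(s'))\,ds'\,dt'\le1+o(1).$$
*The integral equals $1+o(1)$ if $|\xi_3|\le1<\rho$.*

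*Proof.* (a) By (C2) we have $t'\le T$, so by (C3) the point belongs to the family of $j$. Its position is within $4Rh$ of $X_j(s)$, so its tree distance from $(j,s)$ is at most $4R^2h$. By (C2), no branch point lies within tree distance $\eta/R$ of $(j,s)$. For small $h$ the point is therefore $(j,s')$, with $|s'-s|\le4R^3h\le h_0$. Now apply (5.3).

(b) By (a), only pairs $(t',s')$ within $O(\varepsilon)$ of $(t,s)$ matter. For these,
$$\Delta(t',s')=\Delta(t,s)+(t'-t)V_i(t)-(s'-s)V_j(s)+O(\varepsilon^{4/3}),$$
and the velocities change by $O(\varepsilon^{1/3})$. So the coordinates of $(Z_i(t'),Z_j(s'))$ are
$$\Big(\xi_1+\frac{t'-t}\varepsilon,\ \ \xi_2-\frac{s'-s}\varepsilon,\ \ \xi_3\Big)+O(\varepsilon^{1/3}).$$
All the assertions follow. ∎

### 5.3 Averaging

Let $\mathcal O=\{(t,s,x,v,w):0<s<t<T,\ v\times w\ne0\}$, and fix $\varphi\in C_c(\mathcal O)$ with $0\le\varphi\le1$. Take $h$ so small that $t-s\ge3h$ on the support of $\varphi$.

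We let $h\to0$ along a sequence such that all positive multiples of $h$ in $[0,T]$ are almost surely continuity times. This excludes only countably many $h$, because $\mathbb ED$ is a finite measure. Put $t^h=h\lfloor t/h\rfloor-h$, so that $h\le t-t^h<2h$. Define
$$U_\rho=\frac1N\sum_{i\not\sim j}\iint1_i(t^h)\,1_j(s)\,q_\rho(Z_i(t),Z_j(s))\,\varphi\big(t,s,X_j(s),V_i(t),V_j(s)\big)\,ds\,dt .$$

**Proposition 5.3.** *As $N\to\infty$ and then $h\to0$, $U_1\to J[p](\varphi)$ in probability.*

*Proof.* **Step 1: fluctuations.** Let $U^{(m)}$ be the part of $U_1$ with $t\in[mh,(m+1)h)$. We claim that
$$\limsup_N\mathbb E\,(U^{(m)})^2\le ch^2. \tag{5.4}$$
Dropping the activity indicators gives $U^{(m)}\le N^{-1}\sum_{a\ne b}I_{ab}$, where
$$I_{ab}=\sum_{i\in\mathcal I_a,\,j\in\mathcal I_b}\iint\mathbf 1_{[mh,(m+1)h)}(t)\,q_1\varphi\,ds\,dt .$$

If $\{a,b\}\ne\{a',b'\}$, apply Lemma 3.3(a) and then the translation rule twice, starting with a family that occurs in only one of the pairs. This gives $\mathbb E[I_{ab}I_{a'b'}]\le c\varepsilon^2h^2$. These terms contribute at most $ch^2$ in total.

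For the remaining $O(N^2)$ terms, use (5.3) with $R=\Lambda_i+\Lambda_j$ and with $\eta$ the minimum of $|v\times w|$ on the support of $\varphi$. Cover $[0,T]^2$ by $cR^6$ squares of side $h_0$. In each of them, the set where $q_1\varphi\ne0$ has area at most $cR^2\varepsilon^2$. Hence, for every realization of the paths,
$$\iint q_1\varphi\,ds\,dt\le c(\Lambda_i+\Lambda_j)^8 .$$
After applying Lemma 3.3(a) to $I_{ab}^2$, use this bound on one factor and the translation rule on the other. We get $\mathbb EI_{ab}^2\le c\varepsilon$, so the remaining terms contribute $O(\varepsilon)$. This proves (5.4).

Let $\bar U^{(m)}=\mathbb E[U^{(m)}\mid\mathcal G_{(m-1)h}]$. Since $U^{(m)}$ is $\mathcal G_{(m+1)h}$-measurable, the differences $U^{(m)}-\bar U^{(m)}$ with $m$ of a given parity are orthogonal. Therefore
$$\limsup_N\mathbb E\Big|U_1-\sum_m\bar U^{(m)}\Big|^2\le ch .$$

**Step 2: conditional means.** In the integrand of $U_1$, everything except $Z_i(t)$ is $\mathcal G_{t^h}$-measurable. Apply the second bound of Lemma 3.2 on $[t^h,t]$ to
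$$f(x,v)=q_1\big((x,v),(y,w)\big)\,\varphi(t,s,y,v,w),\qquad(y,w)=Z_j(s).$$
For $u\in[h,2h]$ the transition density $P_u(z;\cdot)$ is uniformly Lipschitz. So (5.2) gives
$$P_uf(z)=2\varepsilon\int|v\times w|\,\varphi(t,s,y,v,w)\,P_u(z;y,v)\,dv+O_h(\varepsilon^2),$$
and likewise for $\hat P_u$. We may now add the pairs $i\sim j$, at a cost of $c_hN^{-2}\sum_a|\mathcal I_a|^2$, which tends to zero in mean. Thus
$$\Big|\sum_m\bar U^{(m)}-2N\varepsilon\,\mathcal T_h(\mu^N)\Big|\le c\sqrt h\;\hat{\mathcal T}_h(\mu^N)+o_{\mathbb P}(1),$$
where
$$\mathcal T_h(\mu)=\iint ds\,dt\int\mu_s(dy,dw)\int dv\;|v\times w|\,\varphi(t,s,y,v,w)\,\big(P^*_{t-t^h}\mu_{t^h}\big)(y,v),$$
and $\hat{\mathcal T}_h$ is defined in the same way with $\hat P$.

**Step 3: limits.** For fixed $h$, these are finite sums of integrals of bounded continuous functions against the measures $\mu_{mh}\otimes\mu_s\,ds$. So $\mathcal T_h(\mu^N)\to\mathcal T_h(p)$ and $\hat{\mathcal T}_h(\mu^N)\to\hat{\mathcal T}_h(p)$.

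By Lemma 4.1, the functions $P^*_{t-t^h}p_{t^h}$ and $\hat P^*_{t-t^h}p_{t^h}$ are bounded uniformly in $h$. In particular $\hat{\mathcal T}_h(p)\le c$. At each continuity time $t$, the function $P^*_{t-t^h}p_{t^h}$ converges to $p_t$ weakly, and hence weak-$*$ in $L^\infty$. It is tested against a fixed integrable function of $(y,v)$. Dominated convergence gives $2\kappa\mathcal T_h(p)\to J[p](\varphi)$. ∎

### 5.4 Counting the fusions

**Proposition 5.4.** *Under the assumptions of Theorem 1, $J^N(\varphi)\to J[p](\varphi)$ in probability for every bounded continuous $\varphi$.*

*Proof.* Call a fusion *clean* if its recorded quadruple $(i,\Theta_i,j,s)$ is clean.

**Other fusions are negligible.** For large $N$, fusions within a family occur only in families that are not $R$-regular. By Lemmas 3.1 and 3.4, their number divided by $N$ is negligible.

Suppose that a fusion $(i,t,j,s)$ between different families is not clean. For large $N$, no quadruple $(i,t',j,s')$ with $(t',s')\in[t,t+\varepsilon]\times[s,s+\varepsilon]$ is clean for the parameters $(R,2\eta,2h)$. Each tip stops only once. So (5.1) and Lemma 5.1, applied to $\bar q_\varepsilon$, show that the number of these fusions divided by $N$ is also negligible.

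Clean fusions lie in a compact subset of $\mathcal O$ depending only on $R$ and $\eta$. The measure $J[p]$ is finite and carried by $\mathcal O$. It therefore suffices to treat $\varphi$ as in Section 5.3.

**The vessel does not end near a clean contact.** In the situation of Lemma 5.2, suppose that $s<t$ and that $(j,s)$ belongs to the actual network. We claim that
$$1_j=1\quad\text{on }[s-h,s+h]. \tag{5.5}$$
By (C2), $j$ was born before $s-h$. If it stopped in $[s,s+h]$, Lemma 5.2(a) would force its contact point to be $(i,t')$ with $t'=t+O(\varepsilon)$. Since $t-s>\eta$, that point did not yet exist. This proves (5.5).

Now fix $0<\rho_-<1<\rho_+<2$.

**Upper bound.** At a clean fusion $(i,t,j,s)$ we have $|\xi_3|\le1$. For $t'=t+O(\varepsilon)$, tip $i$ is active at time $(t')^h$. By (5.5) and Lemma 5.2(b), the corresponding square contributes to $NU_{\rho_+}$ the value of $\varphi$ at the fusion, up to $o(1)$. Different fusions have different labels $i$. Hence
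$$J^N(\varphi)\le U_{\rho_+}+\text{negligible}.$$

**Lower bound.** By Lemma 5.1 we may restrict $U_{\rho_-}$ to clean quadruples. Let $(i,t,j,s)$ be one with nonzero integrand. Then $i$ is active at $t^h$, and $|\xi_3|\le\rho_-$. By (5.5) and Lemma 5.2, the path of $i$ comes within $\varepsilon$ of the existing vessel $j$ at a time $t+O(\varepsilon)$. So
$$t^h<\Theta_i\le t+O(\varepsilon).$$
By Lemma 5.2(a), the recorded fusion of $i$ is with $j$, at times within $O(\varepsilon)$ of $(t,s)$.

Thus all contributing clean quadruples with first label $i$ have the same $j$ and lie in one square $\square$. By Lemma 5.2(b), their total contribution to $NU_{\rho_-}$ is at most the value of $\varphi$ at the fusion of $i$, plus $o(1)$. Hence
$$U_{\rho_-}\le J^N(\varphi)+\text{negligible}.$$

Finally, $U_{\rho_-}\le U_1\le U_{\rho_+}$, and (3.4) and (5.2) give $\mathbb E(U_{\rho_+}-U_{\rho_-})\le c(\rho_+-\rho_-)$. Apply Proposition 5.3 and let $\rho_\pm\to1$. ∎

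## 6. The chemical field

In this section $\delta\to0$ and $(N\delta)^{-1}\to\theta$. Let $\tilde L^N_t=K_\delta*L^N_t$, and let $g_r$ be the heat kernel of $\nu\Delta$. Let $C^*$ be the solution without consumption. Then
$$C^N(t)=C^*(t)-\int_0^tg_{t-r}*\big(\tilde L^N_rC^N(r)\big)\,dr,\qquad0\le C^N\le C^*\le c. \tag{6.1}$$
Let $C$ be the unique bounded solution of the same equation with $L$ in place of $\tilde L^N$. By Lemma 4.1, $L$ is bounded, so $C$ and $\nabla C$ are bounded and continuous.

**Lemma 6.1.** *The variable $H_N=\sup_{x,\,0<r\le1}r^{-17/16}\,\tilde L^N_T(B(x,r))$ satisfies $\mathbb EH_N\le c$.*

*Proof.* We first bound the length of path $i$ in a ball of radius $r\le1$. Cut time into intervals of length at most $(r^{1/4}/4\Lambda_i)^3$, using at most $c\Lambda_i^3r^{-3/4}$ of them. On each interval, either $|V_i|\le r^{1/4}$ throughout, or $V_i\cdot e\ge|V_i|/2$ throughout for some unit vector $e$. An interval of the second kind contributes length at most $4r$ to the ball. The total length in the ball is therefore at most $c\Lambda_i^3r^{1/4}$.

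Let $l_a$ be the contribution of family $a$ to $l=L^N_T(B(x,r))$. Then $l_a\le cr^{1/4}Y_a/N$. Also $\sum_{a\ne b}l_al_b\le\mathcal X_r$, where
$$\mathcal X_r=\frac1{N^2}\sum_{i\not\sim j}\iint|V_i(t)|\,|V_j(s)|\,\mathbf 1\{|X_i(t)-X_j(s)|\le2r\}\,ds\,dt .$$
This variable does not depend on $x$, and (3.4) gives $\mathbb E\mathcal X_r\le cr^3$.

From $l^2\le\mathcal X_r+l\max_al_a$ we obtain $l\le\mathcal X_r^{1/2}+\max_al_a$. By Lemma 3.1, $\mathbb E\max_aY_a\le cN^{1/8}$. For $r\ge\delta$ we have $N^{-1}\le cr$, and so
$$\mathbb E\sup_xL^N_T(B(x,r))\le c\big(r^{3/2}+r^{1/4}N^{-7/8}\big)\le cr^{9/8}.$$
The same bound holds for $\tilde L_T^N$, by averaging. It extends to $r<\delta$, because $\tilde L^N_T\le c\delta^{-3}\sup_xL^N_T(B(x,\delta))$. Summing over dyadic $r$ proves the lemma. ∎

Include $H_N$ among the variables that converge almost surely in Section 4.

**Lemma 6.2.** *Almost surely, $C^N\to C$ uniformly on $[0,T]\times\mathbb R^3$.*

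*Proof.* Covering space by balls of radius $\sqrt r\wedge1$ gives $\|g_r*\tilde L_T^N\|_\infty\le cH_Nr^{-31/32}$. The part of the integral in (6.1) with $t-r\le u$ is therefore at most $cH_Nu^{1/32}$. For fixed $u>0$, the remaining part is equicontinuous. It also tends to zero as $|x|\to\infty$, uniformly in $N$, by tightness of $L_T^N$.

So $(C^N-C^*)_N$ is relatively compact for uniform convergence. Since $\tilde L^N_r\to L_r$ weakly, every limit point of $C^N$ solves the equation that defines $C$. ∎

**Proposition 6.3.** *In probability,*
$$\int_0^T\mu^N_t\Big(1\wedge\Big|\nabla C^N-\nabla C-\chi C\frac v{|v|}\Big|\Big)\,dt\to0 .$$

*Proof.* Fix $u>0$ and put
$$E^N(t,x)=\int_{(t-u)_+}^t\nabla g_{t-r}*\big(\tilde L^N_rC^N(r)\big)(x)\,dr .$$
By (6.1), Lemma 6.2 and weak convergence of $\tilde L^N_r$, the function $\nabla C^N+E^N$ converges uniformly. Since $L$ is bounded, its limit differs from $\nabla C$ by at most $c\sqrt u$. It remains to evaluate $E^N$ at an active tip $x=X_i(t)$. We split $\tilde L^N$ according to families.

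**Other families.** Their contribution is at most
$$\frac cN\sum_{j\not\sim i}\int|V_j(s)|\,k_u(X_i(t)-X_j(s))\,ds,\qquad k_u=K_\delta*\int_0^u|\nabla g_r|\,dr .$$
We have $\|k_u\|_{L^1}\le c\sqrt u$. By (3.4), the integral of this contribution against $\mu_t^N\,dt$ has expectation at most $c\sqrt u$.

**The tip's own family.** We may assume that this family $a$ is $R$-regular and that $\operatorname{dist}(t,\mathcal N_a)>\eta$. By Lemmas 3.1 and 3.4, the excluded pairs $(i,t)$ have negligible $\mu^N_t\,dt$-measure.

Recall that
$$\int_0^\infty g_r(y)\,dr=\frac1{4\pi\nu|y|},\qquad\int_0^\infty|\nabla g_r(y)|\,dr=\frac1{4\pi\nu|y|^2}.$$
So a piece of vessel at position $y$ contributes at most $cN^{-1}(|x-y|+\delta)^{-2}$ per unit length.

Fix $M>0$, and call $\{(i,s):t-M\delta\le s\le t\}$ the *recent trail*. For large $N$, the rest of the family's network at time $t$ is at tree distance at least $M\delta/R$ from $(i,t)$. At most $2|\mathcal U_R|$ points lie at any given tree distance. By regularity, the rest therefore contributes at most
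$$\frac{c_R}N\int_{M\delta/R}^\infty\frac{d\zeta}{\zeta^2}\le\frac{c_R}M .$$

For the recent trail, substitute $s=t-\delta\zeta$ and $r=t-\delta^2r'$, and write the space variable as $x+\delta y$. Its contribution equals
$$\frac1{N\delta}\int_0^Md\zeta\,|V_i(t-\delta\zeta)|\int_0^{\frac\zeta\delta\wedge\frac u{\delta^2}}dr'\int dy\;\nabla g_{r'}(-y)\,K\Big(y+\frac{x-X_i(t-\delta\zeta)}\delta\Big)\,C^N(t-\delta^2r',x+\delta y).$$
Put $v=V_i(t)$ and $\psi=K*(4\pi\nu|\cdot|)^{-1}$. The integrand is dominated by the integrable function $c_R|\nabla g_{r'}(y)|\mathbf 1_{|y|\le1+MR}$. By regularity and Lemma 6.2, the expression equals
$$\theta\,C(t,x)\int_0^M|v|\,\nabla\psi(\zeta v)\,d\zeta+o(1)=\theta\,C(t,x)\big(\psi(Mv)-\psi(0)\big)\frac v{|v|}+o(1),$$
uniformly over the pairs $(i,t)$ under consideration. The equality uses that $\psi$ is radial.

As $M\to\infty$, the main term tends uniformly to $-\chi C(t,x)\,v/|v|$, because $\theta\psi(0)=\chi$. Letting $\eta\to0$, $R\to\infty$ and $u\to0$ completes the proof. ∎

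## 7. Proof of Theorem 1

**Identification of the limit.** By Proposition 5.4, $D$ is the $(t,x,v)$-marginal of $J[p]$. In particular every time is a continuity time. Hence $D^N(\phi\mathbf 1_{[0,t]})$ converges uniformly in $t$, and by (4.1) so does $\mu^N_t(\phi)$. The bound on $\Xi_N$ extends this to continuous $\phi$ of linear growth.

We now pass to the limit in (4.1). Lemma 6.2 handles the branching terms. Lemma 6.2 and Proposition 6.3 allow us to replace the force by $F(C,\nabla C+\chi Cv/|v|)$. This function is bounded, and it is continuous outside the $p$-null set $\{v=0\}$. So $(p,C)$ is almost surely a solution of (2.2), with the bound of Lemma 4.1. This proves existence.

**Uniqueness.** Let $(p,C)$ and $(p',C')$ be two solutions, and put
$$e(t)=\sup_{r\le t}\int\langle v\rangle\,|p_r-p'_r|\,dz .$$
The functions $L$ and $L'$ are bounded, and $\|L_t-L'_t\|_{L^1}\le c\,e(t)$. The difference of the fields solves
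$$(\partial_t-\nu\Delta+L)(C-C')=-(L-L')C'$$
with zero initial data. Duhamel's formula gives $\|C(t)-C'(t)\|_{W^{1,1}}\le c\,e(t)$.

Test the equation for $p-p'$ against $P_{t-r}f$, where $f\in C_c^\infty$ and $|f|\le\langle v\rangle$. By (3.2),
$$|P_{t-r}f|\le c\langle v\rangle,\qquad|\nabla_vP_{t-r}f|\le c(t-r)^{-1/2}\langle v\rangle .$$
All velocity moments of $p$ and $p'$ are bounded uniformly in $x$. Hence the force and branching terms are bounded by $c\int_0^t(t-r)^{-1/2}e(r)\,dr$.

Write the loss term as $\lambda[p]\,p$. Then
$$\lambda[p]\le c|v|,\qquad|\lambda[p]-\lambda[p']|\le2\kappa|v|\int_0^t\!\!\int|w|\,|p_s-p'_s|\,dw\,ds .$$
Altogether,
$$\int\langle v\rangle|p_t-p_t'|\,dz\le c\int_0^t(t-r)^{-1/2}e(r)\,dr+c\int_0^t\!\!\int\langle v\rangle^2|p_r-p'_r|\,dz\,dr .$$
For every $M\ge1$, the exponential bound on the solutions gives
$$\int\langle v\rangle^2|p_r-p'_r|\,dz\le Me(r)+c\exp(-M/2).$$

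Suppose that $e(t_0)=0$. On an interval $[t_0,t_0+\tau]$, with $\tau$ small and independent of $t_0$, the singular term can be absorbed into the left side. Gronwall's lemma then gives
$$e(t)\le c\exp\big(cM(t-t_0)-M/2\big).$$
Letting $M\to\infty$ shows that $e$ vanishes on a further interval of fixed length. Iterating from $t_0=0$ proves uniqueness.

Every subsequence thus has a further subsequence converging in law to the same deterministic limit. This gives the stated convergence in probability. ∎

## 8. Proof of Theorem 2

In the planar case, first lift the system to $\mathbb R^3$. Give each path a third coordinate solving the force-free Langevin equation, with independent noise. The initial heights of the roots and all initial vertical velocities are independent and uniform on $[-1,1]$. A child starts at the height of its attachment point. The field, the branching and the stopping depend only on the planar projection.

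In both cases the forces are bounded, actual tips are candidates, and the stopping rule is adapted. So Sections 3, 4 and 5.1–5.3 apply. Let $p$ be a subsequential limit. It suffices to prove that $p=0$ almost everywhere, almost surely.

Fix an arbitrary $\kappa>0$, and use Sections 5.1–5.3 with the auxiliary radius $\varepsilon'=\kappa/N$ in place of $\varepsilon$. Choose $\varphi\in C_c(\mathcal O)$ with $0\le\varphi\le1$, supported where the third component of $v\times w$ is nonzero.

Remove from $U_1$ the quadruples that are not clean. Their contribution is negligible by Lemma 5.1. Remove also those with $\Theta_j\in[s,s+\sqrt{\varepsilon'}]$. This condition is $\mathcal G_{t^h}$-measurable, so Lemma 3.2 and (5.2) bound their expected contribution by $c_h\sqrt{\varepsilon'}$.

We claim that every remaining quadruple with nonzero integrand satisfies
$$t^h<\Theta_i\le t+O(\varepsilon').$$
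The first inequality holds because $1_i(t^h)=1$. In three dimensions, the second holds because $(j,s)$ is an actual point and
$$|X_i(t)-X_j(s)|\le(R+2)\varepsilon'\le\varepsilon$$
for large $N$.

In the planar case, on an $O(\varepsilon')$-neighbourhood of $(t,s)$, the projection of $\Delta$ is within $o(\varepsilon')$ of an affine map with uniformly invertible linear part. By Brouwer's theorem it has a zero within $O(\varepsilon')$ of $(t,s)$. The corresponding point of $j$ is actual, since $\Theta_j>s+\sqrt{\varepsilon'}$. So the planar tip $i$ has stopped by then, which proves the claim.

For a fixed $i$, all remaining quadruples therefore have times $t$ within $3h$ of one another. By Lemma 5.2 they lie in a single square, and they contribute at most $1+o(1)$ to $NU_1$. Hence
$$\limsup_{h\to0}\ \limsup_{N\to\infty}\ \mathbb E\,U_1\le c_*:=\sup_{N,a}\mathbb E|\mathcal I_a|<\infty,$$
and $c_*$ does not depend on $\kappa$. Proposition 5.3 and Fatou's lemma give
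$$2\kappa\;\mathbb E\int\varphi\,|v\times w|\,p_t(x,v)\,p_s(x,w)\,dt\,ds\,dx\,dv\,dw\le c_* .$$

The limit $p$ does not depend on $\kappa$, and $\kappa$ is arbitrary. So the integral vanishes almost surely. Using countably many $\varphi$, we get $p_t(x,v)\,p_s(x,w)=0$ almost everywhere. Thus
$$\int\Big(\int_0^T\!\!\int p_t(x,v)\,dv\,dt\Big)^2dx=0,$$
so $p=0$ almost everywhere and $L^N_T(\mathbb R^3)\to0$. In the planar case the length is at most that of the lift. ∎

## References

1. V. Bansaye, G. Raoul, M. Tomašević, *Growing random planar network with oriented branching and fusion*, arXiv:2604.19184.
2. L. L. Bonilla, V. Capasso, M. Alvaro, M. Carretero, *Hybrid modeling of tumor-induced angiogenesis*, Phys. Rev. E 90 (2014), 062716.
3. V. Capasso, F. Flandoli, *On the mean field approximation of a stochastic model of tumour-induced angiogenesis*, European J. Appl. Math. 30 (2019), 619–658; arXiv:1708.03830.
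4. R. Catellier, Y. D'Angelo, C. Ricci, *A mean-field approach to self-interacting network, convergence and regularity*, arXiv:2007.00353.
5. A. Carpio, G. Duro, *Well posedness of an integrodifferential kinetic model of Fokker–Planck type for angiogenesis*, Nonlinear Anal. Real World Appl. 30 (2016), 184–212.
6. Y. Deng, Z. Hani, X. Ma, *Long time derivation of the Boltzmann equation from hard sphere dynamics*, arXiv:2408.07818.
7. A. Hammond, F. Rezakhanlou, *The kinetic limit of a system of coagulating Brownian particles*, Arch. Ration. Mech. Anal. 185 (2007).
8. E. Hannezo et al., *A unifying theory of branching morphogenesis*, Cell 171 (2017).
9. R. J. Hawkins, S. H. Tindemans, B. M. Mulder, *A model for the orientational ordering of the plant microtubule cortical array*, arXiv:0905.3288.
10. J.-F. Jabir, D. Talay, M. Tomašević, *Mean-field limit of a particle approximation of the one-dimensional parabolic–parabolic Keller–Segel model without smoothing*, arXiv:1712.07490.
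11. W. T. Kranz, R. Golestanian, *Trail-mediated self-interaction*, arXiv:1811.05805.
12. L. Kuwata, *A generalised spatial branching process with ancestral branching to model the growth of a filamentous fungus*, arXiv:2409.13627.
13. O. E. Lanford, *Time evolution of large classical systems*, Lecture Notes in Physics 38, Springer, 1975.
14. L. Onsager, *The effects of shape on the interaction of colloidal particles*, Ann. New York Acad. Sci. 51 (1949).
15. F. Rezakhanlou, *Boltzmann–Grad limits for stochastic hard sphere models*, Comm. Math. Phys. 248 (2004).
16. A.-S. Sznitman, *Propagation of chaos for a system of annihilating Brownian spheres*, Comm. Pure Appl. Math. 40 (1987).
17. F. Terragni, M. Carretero, V. Capasso, L. L. Bonilla, *Stochastic model of tumor-induced angiogenesis: ensemble averages and deterministic equations*, arXiv:1602.06937.
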